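\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{i\partial\overline\partial}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An energy estimate for collapsing Calabi-Yau metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Hein and Tosatti on collapsing Ricci-flat K\"ahler metrics over a ball in $\C^m$: a uniform $C^\alpha$ estimate for an arbitrary submersion with Calabi-Yau fibers, and a uniform $C^\infty$ estimate for a product. Their blowup arguments, and the Liouville theorems and Schauder theory on cylinders, are replaced by one integral inequality, which comes from the Bochner formula and the Poincar\'e inequality of the fibers. It shows that the metrics approach a fiberwise Ricci-flat model at a definite rate. Both theorems then follow from the interior regularity of a nondegenerate Monge-Amp\`ere equation on the base.
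\end{abstract}

\maketitle

\section{Introduction}

This paper is about Ricci-flat K\"ahler metrics on a holomorphic fibration whose Calabi-Yau fibers shrink to points. Such families arise from Yau's theorem \cite{Ya} when a K\"ahler class on a compact Calabi-Yau manifold tends to a class pulled back from a base of lower dimension. Away from the singular fibers, the metrics are uniformly equivalent to shrinking product metrics \cite{To}. Passing from this to a bound on their derivatives is difficult because the Monge-Amp\`ere equation loses ellipticity in the limit. Hein and Tosatti \cite{HT1} overcame this difficulty in two theorems which are local on the base. We give a new and much shorter proof of both.

Throughout, $B$ is the unit ball in $\C^m$, $B_r(z)=z+rB$, $B_r=B_r(0)$, and $\omega_{\C^m}$ is a Euclidean K\"ahler form. Fibers are compact and connected, of complex dimension $n\geq1$.

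\subsection{$C^\infty$ estimates for products}\label{s:prod}
Let $(Y,\omega_Y)$ be a compact Ricci-flat K\"ahler manifold, and put $\omega_t=\omega_{\C^m}+e^{-t}\omega_Y$ on $B\times Y$. For $t\geq0$ let $\omega_t^\bullet=\omega_t+\ddbar\psi_t$ be Ricci-flat K\"ahler forms such that
\begin{equation}\label{e:prod}
(\omega_t^\bullet)^{m+n}=e^F\omega_t^{m+n},\qquad A^{-1}\omega_t\leq\omega_t^\bullet\leq A\,\omega_t,
\end{equation}
where the function $F$ and the constant $A$ do not depend on $t$. Both metrics are Ricci-flat, so $F$ is pluriharmonic, and hence constant on each fiber.

\begin{theorem}[{\cite[Thm 1.1]{HT1}}]\label{t:prod}
For every compact $K\subset B$ and every $k\in\N$,
$$\sup_{t\geq0}\|\omega_t^\bullet\|_{C^k(K\times Y,\omega_t)}<\infty.$$
\end{theorem}

\subsection{A $C^\alpha$ estimate for arbitrary fibrations}\label{s:gen}
Now let $f:X\to B$ be a proper surjective holomorphic submersion with Calabi-Yau fibers $X_z$, and let $\omega_X$ be a Ricci-flat K\"ahler form on $X$. Let $\omega_F=\omega_X+\ddbar\rho$ be a smooth form whose restriction to each $X_z$ is a Ricci-flat K\"ahler form, and put $\omega_\infty=f^*\omega_{\C^m}$. For $t\geq 0$ let $\omega_t^\bullet$ be Ricci-flat K\"ahler forms such that
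\begin{gather}
\omega_t^\bullet=\omega_\infty+e^{-t}\omega_F+\ddbar\psi_t,\qquad (\omega_t^\bullet)^{m+n}=c_te^{-nt+G}\,\omega_\infty^m\wedge\omega_F^n,\label{e:MA}\\
A^{-1}(\omega_\infty+e^{-t}\omega_F)\leq\omega_t^\bullet\leq A(\omega_\infty+e^{-t}\omega_F).\label{e:equiv}
\end{gather}
Here the $c_t$ are positive constants and $G$ is a fixed smooth function on $B$.

Choose any smooth trivialization $X\cong B\times Y$ of $f$. Let $g_t^\bullet$ be the Riemannian metric of $\omega_t^\bullet$, and let $g_{Y,z}$ be the metric on $Y$ given by $\omega_F|_{X_z}$. Each $z\in B$ determines a product metric
$$g_{z,t}=g_{\C^m}+e^{-t}g_{Y,z}$$
on $B\times Y$. We write $d^{g_{z,t}}$ for its distance, and $\mathbf{P}^{g_{z,t}}_{x'x}$ for its parallel transport along any minimal geodesic from $x'$ to $x$.

\begin{theorem}[{\cite[Thm 1.4]{HT1}}]\label{t:gen}
For all $\alpha,r\in(0,1)$ there is a constant $C$ such that
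\begin{equation}\label{e:holder}
|g_t^\bullet(x)-\mathbf{P}^{g_{z,t}}_{x'x}(g_t^\bullet(x'))|_{g_{z,t}(x)}\leq C\,d^{g_{z,t}}(x,x')^\alpha
\end{equation}
for all $t\geq0$ and all points $x=(z,y)$ and $x'$ of $B_r\times Y$.
\end{theorem}

The statement in \cite{HT1} is the case $z\in B_{1/4}$, $d^{g_{z,t}}(x,x')<\frac18$. In both theorems the bounds depend on the metrics $\omega_t^\bullet$ only through $A$. The main application is to compact manifolds.

\begin{corollary}[{cf.~\cite[Cor 1.3, 1.5]{HT1}}]\label{c:compact}
Let $(X,\omega_X)$ be a compact Ricci-flat K\"ahler manifold, and let $f:X\to Z$ be a surjective holomorphic map with connected fibers onto a compact K\"ahler space $(Z,\omega_Z)$ of lower dimension. Let $\omega_t^\bullet$ be the Ricci-flat K\"ahler form in the class of $f^*\omega_Z+e^{-t}\omega_X$. Let $K\subset X$ be a compact set lying over regular values of $f$ in the smooth locus of $Z$. Then $\omega_t^\bullet$ is bounded in $C^\alpha(K,\omega_X)$ for every $\alpha<1$, uniformly in $t\geq0$. If all smooth fibers are biholomorphic, the same holds in $C^k(K,\omega_X)$ for every $k$.
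\end{corollary}

\subsection{Previous work}
Gross-Wilson \cite{GW} described the metrics on generic elliptic $K3$ surfaces by gluing, and torus fibers were treated in general in \cite{GTZ,HT0}. For arbitrary fibers and compact total space, Tosatti-Weinkove-Yang \cite{TWY} proved $C^0$ convergence of the metrics.

The proofs of Theorems \ref{t:prod} and \ref{t:gen} in \cite{HT1} are by nested blowup arguments, each with three possible limit spaces. They require a new Schauder theory on cylinders and the nonlinear Liouville theorem on $\C^m\times Y$ of Hein \cite{He} and Li-Li-Zhang \cite{LLZ}. Hein and Tosatti later extended this method in \cite{HT2} to obtain an asymptotic expansion and smooth convergence for arbitrary fibers. We do not reprove that stronger result.

Recently Jian-Shi \cite{JS2} proved higher-order estimates for collapsing cscK metrics by means of a weighted $W^{2,p}$ estimate, and pointed out that many of their arguments also apply to Calabi-Yau metrics. Their method is perturbative. Its input is the $C^0$ convergence of the metrics to a model in the collapsing norm, which is a substantial theorem in itself and is not a hypothesis of Theorems \ref{t:prod} and \ref{t:gen}. The proof below starts from the two-sided bound alone.

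\subsection{Overview of the proofs}
Put $\ve=e^{-t/2}$ and rescale so that the fibers have unit size and the base has radius $1/\ve$. The equation is now uniformly elliptic, so all derivatives of the metric are bounded. The problem is to show that the derivatives are small enough to survive scaling back.

Let $h$ be the matrix of inner products of $dz^1,\ldots,dz^m$. Up to a factor from the base, $\det h$ is the ratio $1+v$ between the induced volume form of a fiber and the Ricci-flat one. Hence $v$ has average zero on every fiber. By the Bochner formula, $\Delta v$ dominates the square of the fiber derivative $d_Yh$, up to an error $O(\ve^2)$ which vanishes for products. We integrate this against a cutoff function $\chi$ from the base and move the Laplacian onto $\chi$. Since $v$ has average zero, the resulting term is \emph{quadratic} in the oscillation of $h$ along the fibers, so the Poincar\'e inequality bounds it by $|d_Yh|^2$ again. It follows that the energy $\int|d_Yh|^2$ over a ball is at most half the energy over a slightly larger ball, plus the error.

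Iteration shows that the fiberwise part of the K\"ahler potential is $O(\ve)$ in $L^2$, and exponentially small for products. By interpolation, its derivatives are almost as small. What remains of the potential lives on the base, where it solves a nondegenerate Monge-Amp\`ere equation with a controlled right-hand side.

The subharmonicity of $h$, and the relation between $\det h$ and the volume of the fibers, come from \cite[\S3]{LLZ}; the trace of $h$ was used earlier in \cite{He}. In those papers subharmonicity is used qualitatively, to study limits at infinity. Stretching the base goes back to \cite{TWY,TZ}, and splitting off the fiber average of the potential to \cite{Fi,To}. Upgrading smallness by means of derivative bounds is a familiar device in this subject, see \cite{JS1}. The iteration is of Saint-Venant type, and a linear version for harmonic functions appears in \cite[\S3.3]{HT1}. What seems to be new is the nonlinear inequality \eqref{e:cacc}, and the observation that it suffices for both theorems.

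\subsection{Organization of the paper}
Section \ref{s:local} recalls the one nonlinear regularity theorem that we use and sets up the rescaling. Section \ref{s:energy} proves the energy estimate. Section \ref{s:base} reduces the problem to the base and proves Theorems \ref{t:prod} and \ref{t:gen}. Section \ref{s:compact} proves Corollary \ref{c:compact}.

\section{Local estimates}\label{s:local}

\subsection{The nondegenerate equation}
For a noninteger $\alpha>0$ we write $C^\alpha=C^{k,\alpha-k}$, where $k=\lfloor\alpha\rfloor$. We use the following standard interior estimate.

\begin{proposition}\label{p:EK}
Let $0<\alpha<\alpha'$ be nonintegers and let $\Lambda\geq1$. Let $\omega$ be a smooth K\"ahler form on the unit ball of $\C^d$ with
$$\Lambda^{-1}\omega_{\C^d}\leq\omega\leq\Lambda\omega_{\C^d},\qquad \|\log(\omega^d/\omega_{\C^d}^d)\|_{C^{\alpha'}}\leq\Lambda.$$
Then $\|\omega\|_{C^\alpha}\leq C(d,\alpha,\alpha',\Lambda)$ on the ball of radius $\frac12$.
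\end{proposition}

For $\alpha<1$ this is Yu Wang's complex version \cite{Wa} of the Evans-Krylov-Caffarelli estimate, in the form stated in \cite[Thm 1.5]{CW}. For $\alpha>1$ it follows from that case by differentiating the equation for a local potential and applying the Schauder estimates.

\subsection{Stretching the base}
We treat both theorems together. The setting of Section \ref{s:prod}, which we call the \emph{product case}, is the instance of Section \ref{s:gen} with $X=B\times Y$, $\omega_F=\omega_Y$, $G=F$ and $c_t=\binom{m+n}{n}$. We choose linear coordinates with $\omega_{\C^m}=i\sum dz^j\wedge d\bar z^j$, and we identify forms on the base with their pullbacks. Let
$$\ve=e^{-t/2},\qquad g_t=g_{\C^m}+\ve^2g_{Y,0},\qquad g_P=g_{\C^m}+g_{Y,0}.$$
The metrics $g_t$ and $g_P$ have the same Levi-Civita connection.

By \eqref{e:equiv} at $t=0$, the form $\omega_\infty+\omega_F$ is K\"ahler. Since
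$\omega_\infty+\ve^2\omega_F=(1-\ve^2)\omega_\infty+\ve^2(\omega_\infty+\omega_F)$, it follows from \eqref{e:equiv} that
\begin{equation}\label{e:equiv2}
C_r^{-1}g_t\leq g_t^\bullet\leq C_r\,g_t\quad\text{on } B_r\times Y,\ \text{for every } r<1.
\end{equation}
This is the only way in which \eqref{e:equiv} will be used.

Let $\Sigma:B_{1/\ve}\times Y\to B\times Y$ be the map $\Sigma(z,y)=(\ve z,y)$, so that $\ve^{-2}\Sigma^*g_t=g_P$. Pull back the complex structure by $\Sigma$, call the result $J$, and put
$$\omega=\ve^{-2}\Sigma^*\omega_t^\bullet,\quad \theta=\Sigma^*\omega_F,\quad \psi=\ve^{-2}\Sigma^*\psi_t,\quad H(z)=G(\ve z)+a_t,$$
where $a_t=\log c_t-\log\binom{m+n}{n}$. Then $\omega$ is Ricci-flat, and \eqref{e:MA} becomes
\begin{equation}\label{e:MA2}
\omega=\omega_{\C^m}+\theta+\ddbar\psi,\qquad \frac{\omega^{m+n}}{(m+n)!}=e^H\,\frac{\omega_{\C^m}^m}{m!}\wedge\frac{\theta^n}{n!}.
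\end{equation}
By \eqref{e:equiv2}, the Riemannian metric $g$ of $\omega$ is uniformly equivalent to $g_P$ on $B_{r/\ve}\times Y$. Comparing volume forms, we see that $a_t$ is bounded.

For a family of tensors $T$ on $B_{1/\ve}\times Y$, we write $T=\cO(\lambda)$ if
$$|\nabla^kT|_{g_P}\leq C_{k,r}\,\lambda\quad\text{on }B_{r/\ve}\times Y\quad\text{for all } k\geq0 \text{ and } r<1,$$
where $\nabla$ is the connection of $g_P$. Constants may depend on $r$ but never on $\ve$.

If $T$ is a fixed smooth covariant tensor on $B\times Y$, then $\Sigma^*T=\cO(1)$, and its components with at least one base index are $\cO(\ve)$. Therefore $H$ and $\theta$ are $\cO(1)$, and
\begin{equation}\label{e:theta}
\theta(\cdot,J\cdot)=g_V+\cO(\ve),\qquad\text{where } g_V(z,y)=g_{Y,\ve z}(y).
\end{equation}
In the product case there is no error term in \eqref{e:theta}.

Let $\ul{u}$ be the fiberwise average of a function $u$ with respect to $\theta^n$. The total mass of $\theta^n$ is the same on all fibers because $\theta$ is closed. Define $\vp=\psi-\ul\psi$ and $\beta=\omega_{\C^m}+\ddbar\ul\psi$. Then $\beta$ is a closed $(1,1)$-form on the base, and
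\begin{equation}\label{e:split}
\omega=\beta+\theta+\ddbar\vp,\qquad\ul\vp=0.
\end{equation}

\begin{lemma}\label{l:bounded}
The tensors $J$, $\omega$, $\vp$ and $\beta$ are all $\cO(1)$.
\end{lemma}

\begin{proof}
Cover $\overline{B_r}\times Y\subset X$ by finitely many holomorphic charts of the form $(z,w(z,y))$. Then the maps $(z,w(\ve z,y))$ are $J$-holomorphic charts. After shrinking the original charts slightly, these maps and their inverses have uniformly bounded derivatives of every order, and each point of $B_{r/\ve}\times Y$ is the center of a coordinate ball of a definite radius. In particular $J=\cO(1)$. In these charts $\omega$ is uniformly equivalent to the Euclidean form, and by \eqref{e:MA2} the logarithm of its determinant is bounded with all derivatives. Proposition \ref{p:EK} gives $\omega=\cO(1)$.

Let $\Delta_z$ be the Laplacian of $\theta$ on the fiber over $z$. Restricting \eqref{e:split} to this fiber and taking the trace, we get
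$$\Delta_z\vp=\mathrm{tr}^{\theta}\omega-n=\cO(1),\qquad\ul\vp=0.$$
The operator $\Delta_z$ and the measure $\theta^n$ are smooth functions of $\ve z$. The Schauder estimates on the closed manifold $Y$ therefore bound $\vp$ and all its fiber derivatives. Differentiating both equations in $z$, and using induction on the number of $z$-derivatives, we obtain $\vp=\cO(1)$. Finally $\beta=\cO(1)$ by \eqref{e:split}.
\end{proof}

Lemma \ref{l:bounded} already implies all the estimates below when $\ve$ is bounded away from zero. We may thus assume that $\ve$ is small whenever this is convenient.

\section{An energy estimate on cylinders}\label{s:energy}

Fix $r<r'<1$. In this section we work on $B_{r'/\ve}\times Y$.

\subsection{A Bochner inequality}
Let $\Delta=g^{a\bar b}\de_a\de_{\bar b}$ be the Laplacian of $\omega$, and let $d_Y$ be the exterior derivative along the fibers. Define a Hermitian $m\times m$ matrix $h$ and a function $v$ by
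$$h^{i\bar j}=\langle dz^i,dz^j\rangle_\omega,\qquad \omega^n=(1+v)\theta^n\ \text{ on each fiber}.$$
The matrix $h$ is uniformly positive, and it is $\cO(1)$ by Lemma \ref{l:bounded}.

In a holomorphic chart $(z,w)$, $h$ is the base block of the inverse of the matrix $(g_{a\bar b})$. By Schur's formula, the fiber block of $(g_{a\bar b})$ has determinant $\det h\cdot\det(g_{a\bar b})$. Together with \eqref{e:MA2}, this gives the first of the two identities
\begin{equation}\label{e:v}
1+v=e^H\det h,\qquad \ul v=0.
\end{equation}
The second holds because $\omega$ and $\theta$ are cohomologous on each fiber.

\begin{lemma}\label{l:bochner}
We have $\Delta\log\det h\geq C^{-1}|d_Yh|^2$.
\end{lemma}

\begin{proof}
Fix a point. A constant linear change of $z^1,\ldots,z^m$ changes $\log\det h$ by a constant. It changes $|d_Yh|$ by a bounded factor if the change and its inverse are bounded. So we may assume that $h$ is the identity at this point. Choose an $\omega$-unitary frame $e_1,\ldots,e_{m+n}$ of $(1,0)$-vectors there with $dz^i(e_a)=\delta^i_a$. The vectors $e_b$ with $b>m$ span the tangent space of the fiber.

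Let $T^i_{ab}=(\nabla^\omega_{e_a}dz^i)(e_b)$. This is the Hessian of the function $z^i$, so $T^i_{ab}=T^i_{ba}$. Since the forms $dz^i$ are holomorphic and $\mathrm{Ric}(\omega)=0$, the Bochner formula gives
$$e_a(h^{i\bar j})=T^i_{aj},\qquad\Delta h^{i\bar i}=\sum_{a,b}|T^i_{ab}|^2.$$
Let $i,j$ range over $1,\ldots,m$, and let $a$ range over $1,\ldots,m+n$. Then
\begin{align*}
\Delta\log\det h&=\sum_i\Delta h^{i\bar i}-\sum_{a,i,j}|e_a(h^{i\bar j})|^2=\sum_{i,a}\sum_{b>m}|T^i_{ab}|^2\\
&\geq\sum_{i,j}\sum_{b>m}|T^i_{jb}|^2=\sum_{i,j}\sum_{b>m}|e_b(h^{i\bar j})|^2,
\end{align*}
where the last equality uses the symmetry of $T^i$. Since $h$ is Hermitian, the final sum is comparable to $|d_Yh|^2$.
\end{proof}

\subsection{Decay of the energy}
Define a function on the base and a constant by
$$E=\ul{|d_Yh|^2},\qquad\kappa=\sup_{B_{r'/\ve}}|\ddbar H|.$$
We have $E\leq C$ and $\kappa\leq C\ve^2$, and $\kappa=0$ if $G$ is pluriharmonic. By \eqref{e:v}, $|d_Yv|\leq C|d_Yh|$ and $\ul v=0$. The Poincar\'e inequality on the fibers therefore gives
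\begin{equation}\label{e:poinc}
\ul{|h-\ul h|^2}+\ul{v^2}\leq CE.
\end{equation}

\begin{proposition}\label{p:energy}
There are constants $C,c>0$ such that for all small $\ve$ and all $z_0\in B_{r/\ve}$,
\begin{equation}\label{e:energy}
\int_{B_1(z_0)}E\leq C(\kappa+e^{-c/\ve}).
\end{equation}
\end{proposition}

\begin{proof}
We have $\Delta e^u\geq e^u\Delta u$ for every real function $u$. Taking $u=H+\log\det h$, which is bounded, and using \eqref{e:v} and Lemma \ref{l:bochner}, we get
\begin{equation}\label{e:subh}
\Delta v\geq C^{-1}|d_Yh|^2-C\kappa.
\end{equation}
Let $\chi\geq0$ be a smooth function with compact support in $B_{r'/\ve}$. Its pullback has compact support, and $\Delta\chi=h^{i\bar j}\chi_{i\bar j}$ because the projection is holomorphic. Hence
$$\int\chi\,\Delta v\;\omega^{m+n}=\int v\,h^{i\bar j}\chi_{i\bar j}\;\omega^{m+n}.$$
By \eqref{e:MA2}, integrating over the fibers turns this into
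\begin{equation}\label{e:parts}
\int\chi\,\ul{\Delta v}\;e^H\omega_{\C^m}^m=\int\chi_{i\bar j}\,\ul{vh^{i\bar j}}\;e^H\omega_{\C^m}^m.
\end{equation}
The key point is that $\ul v=0$, so that by \eqref{e:poinc} and Cauchy-Schwarz,
$$|\ul{vh}|=|\ul{v(h-\ul h)}|\leq CE.$$
Inserting this and \eqref{e:subh} into \eqref{e:parts}, and recalling that $H$ is bounded, we obtain
\begin{equation}\label{e:cacc}
\int\chi E\leq C\int|\ddbar\chi|\,E+C\kappa\int\chi,
\end{equation}
where the integrals are taken with respect to Lebesgue measure on the base.

For $L\geq1$ let $N=\lfloor(r'-r)/(L\ve)\rfloor$, and put $I_j=\int_{B_{jL}(z_0)}E$ for $1\leq j\leq N$. For $j<N$, apply \eqref{e:cacc} to a cutoff function $0\leq\chi\leq1$ which equals $1$ on $B_{jL}(z_0)$, has support in $B_{(j+1)L}(z_0)$, and satisfies $|\ddbar\chi|\leq CL^{-2}$. This gives
$$I_j\leq CL^{-2}I_{j+1}+C\kappa\,((j+1)L)^{2m},$$
with $C$ independent of $j$ and $L$. Fix $L$ so large that $CL^{-2}\leq\frac12$. Iterating, and using $I_N\leq CN^{2m}$, we find
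$$I_1\leq C2^{-N}N^{2m}+C\kappa\sum_{j\geq1}2^{-j}(j+1)^{2m}.$$
Since $N$ is comparable to $1/\ve$, this proves \eqref{e:energy}.
\end{proof}

\begin{corollary}\label{c:small}
We have $\vp=\cO(\ve^\alpha)$ for every $\alpha<1$. If $G$ is pluriharmonic, this holds for every $\alpha<\infty$.
\end{corollary}

\begin{proof}
On each fiber we have $\omega=\theta+\ddbar\vp$ and $\omega^n-\theta^n=v\theta^n$. As in Calabi's uniqueness argument \cite{Ca}, integration by parts on the fiber gives
$$-\int_Y\vp v\,\theta^n=\sum_{j=0}^{n-1}\int_Yi\de\vp\wedge\db\vp\wedge\omega^j\wedge\theta^{n-1-j}\geq C^{-1}\int_Y\vp^2\,\theta^n.$$
For the inequality we kept only the term $j=0$ and applied the Poincar\'e inequality, using $\ul\vp=0$. Thus $\ul{\vp^2}\leq C\ul{v^2}\leq CE$. By Proposition \ref{p:energy}, on $\Omega=B_1(z_0)\times Y$ we have
$$\|\vp\|_{L^2(\Omega)}\leq C\ve\ \text{ in general},\qquad \|\vp\|_{L^2(\Omega)}\leq Ce^{-c/(2\ve)}\ \text{ if $G$ is pluriharmonic}.$$
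By the Gagliardo-Nirenberg inequality, for all $k\in\N$ and $\delta\in(0,1)$ there are $\ell$ and $C$ such that
$$\|\vp\|_{C^k(\Omega)}\leq C\|\vp\|_{L^2(\Omega)}^{1-\delta}\|\vp\|_{C^\ell(\Omega)}^\delta.$$
The last factor is bounded by Lemma \ref{l:bounded}. Since $k$, $\delta$, $r$ and $z_0$ are arbitrary, the result follows.
\end{proof}

\begin{rk}
The identity $\ul v=0$ requires closed fibers, and without them the theorems are false \cite[Rmk 1.7]{HT1}. In the product case, taking $\delta=\frac12$ above shows that every derivative of $\vp$ is $O(\exp(-ce^{t/2}))$ for some $c>0$ depending on $r$. This is the type of decay suggested for the linearized equation in \cite[Rmk 1.8]{HT1}.
\end{rk}

\section{Reduction to the base}\label{s:base}

We will use the following elementary fact. Let $0<\gamma<1$, and let $T$ be a tensor with $|T|\leq\ve^\gamma$ and $|\nabla T|\leq\ve^{\gamma-1}$ along a geodesic of length $d$ from $x'$ to $x$. Then
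\begin{equation}\label{e:elem}
|T(x)-\mathbf{P}_{x'x}T(x')|\leq\min\{2\ve^\gamma,\ve^{\gamma-1}d\}\leq2d^\gamma,
\end{equation}
as one sees by separating the cases $d\geq\ve$ and $d\leq\ve$.

\subsection{A decomposition of the metric}
Call a noninteger $\alpha>0$ \emph{admissible} if $\alpha<1$ or if we are in the product case. Let $\beta_t$ be the form on $B$ with $\beta=\ve^{-2}\Sigma^*\beta_t$. Its coefficients at $\ve z$ are those of $\beta$ at $z$. Let $b$ and $b_t$ be the symmetric tensors associated with $\beta$ and $\beta_t$. Define a tensor $\eta_t$ on $B\times Y$ by
\begin{equation}\label{e:decomp}
g_t^\bullet(z,y)=b_t(z)+\ve^2g_{Y,z}(y)+\eta_t(z,y).
\end{equation}

\begin{proposition}\label{p:decomp}
Let $\alpha$ be admissible and let $r<1$. Then for all $t\geq0$, $k\geq0$ and $z\in B_r$,
\begin{gather}
|\nabla^{k,g_{z,t}}\eta_t|_{g_{z,t}}\leq C_k\,\ve^{\alpha-k}\quad\text{on }B_r\times Y,\label{e:eta}\\
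\|b_t\|_{C^\alpha(B_r)}\leq C.\label{e:b}
\end{gather}
\end{proposition}

\begin{proof}
Choose an admissible $\alpha'>\alpha$. By \eqref{e:theta}, \eqref{e:split} and Corollary \ref{c:small},
\begin{equation}\label{e:g}
g=b+g_V+\cO(\ve^{\alpha'}).
\end{equation}
The error term here is $\ve^{-2}\Sigma^*\eta_t$. The metrics $\ve^{-2}\Sigma^*g_{z,t}=g_{\C^m}+g_{Y,z}$ with $z\in\overline{B_r}$ form a compact smooth family independent of $\ve$, so any of them may replace $g_P$ in the definition of $\cO$. Scaling back gives \eqref{e:eta}.

Now fix $r'\in(r,1)$ and let $\ve$ be small. Restricting \eqref{e:g} to the base directions shows that $\beta$ is uniformly equivalent to $\omega_{\C^m}$ on $B_{r'/\ve}$. Thus $g$ and $b+g_V$ are both uniformly positive and $\cO(1)$. By \eqref{e:g}, the logarithm of the ratio of their volume forms is $\cO(\ve^{\alpha'})$. These volume forms are
$$\frac{e^H\,\omega_{\C^m}^m\wedge\theta^n}{m!\,n!}\qquad\text{and}\qquad\frac{\beta^m\wedge\theta^n}{m!\,n!},$$
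so $\log(\beta^m/\omega_{\C^m}^m)=H+\cO(\ve^{\alpha'})$. On the original ball $B_{r'}$, this says that
$$\log\frac{\beta_t^m}{\omega_{\C^m}^m}=G+a_t+u_t,\qquad|\nabla^ku_t|\leq C_k\,\ve^{\alpha'-k}\ \text{ for all }k\geq0.$$
The derivatives of $u_t$ of order at most $\lfloor\alpha'\rfloor$ are therefore bounded. Applying \eqref{e:elem} to the derivative of order $\lfloor\alpha'\rfloor$, we see that $u_t$ is bounded in $C^{\alpha'}(B_{r'})$. The form $\beta_t$ is K\"ahler and uniformly equivalent to $\omega_{\C^m}$, so Proposition \ref{p:EK} gives \eqref{e:b}.
\end{proof}

\subsection{The product case}

\begin{proof}[Proof of Theorem \ref{t:prod}]
Choose $r$ with $K\subset B_r$, and a noninteger $\alpha>k$. Here $g_{z,t}=g_t$ is the metric of $\omega_t$, and the middle term $\ve^2g_Y$ of \eqref{e:decomp} is parallel. The covariant derivatives of $b_t$ are its Euclidean derivatives, which are bounded up to order $k$ by \eqref{e:b}. Those of $\eta_t$ are bounded up to order $k$ by \eqref{e:eta}. The complex structure is parallel, so the same bounds hold for $\omega_t^\bullet$.
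\end{proof}

\subsection{The non-product case}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Write $x'=(z',y')$ and $d=d^{g_{z,t}}(x,x')$. A minimal geodesic from $x'$ to $x$ projects to the segment from $z'$ to $z$. Hence it stays in $B_r\times Y$, and $|z-z'|\leq Cd$. We estimate the contribution of each term of \eqref{e:decomp} to the left-hand side of \eqref{e:holder}.

On tensors from the base, $\mathbf{P}^{g_{z,t}}$ is Euclidean translation. By \eqref{e:b}, the first term contributes at most $C|z-z'|^\alpha$. Next, $\ve^2g_{Y,z}$ with $z$ fixed is $g_{z,t}$-parallel, so the second term contributes
$$|\ve^2g_{Y,z}(y')-\ve^2g_{Y,z'}(y')|_{g_{z,t}}\leq C|z-z'|\leq C|z-z'|^\alpha.$$
The third term contributes at most $Cd^\alpha$, by \eqref{e:elem} and the cases $k=0,1$ of \eqref{e:eta}.
\end{proof}

\section{Compact Calabi-Yau manifolds}\label{s:compact}

\begin{proof}[Proof of Corollary \ref{c:compact}]
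It suffices to work over a small coordinate ball $B$ which is relatively compact in the set of regular values in the smooth locus of $Z$. By \cite{To} (see also \cite[Lemma 4.1]{GTZ}), $\omega_t^\bullet$ is uniformly equivalent to $f^*\omega_Z+e^{-t}\omega_X$ on $f^{-1}(B)$. This gives \eqref{e:equiv2}.

Construct $\omega_F$ by applying Yau's theorem on each fiber. The forms $\omega_Z-\omega_{\C^m}$ and $\omega_X-\omega_F$ are $\ddbar$-exact over $B$, and $(\omega_t^\bullet)^{m+n}$ is a constant multiple of $\omega_X^{m+n}$. The function $G=\log(\omega_X^{m+n}/\omega_\infty^m\wedge\omega_F^n)$ is pluriharmonic along the fibers, so it comes from $B$. Thus \eqref{e:MA} holds, and Proposition \ref{p:decomp} applies. The $g_P$-norm of a covariant tensor is at most its $g_t$-norm. By \eqref{e:eta}, \eqref{e:b} and \eqref{e:elem}, each term of \eqref{e:decomp} is therefore bounded in $C^\alpha(B_r\times Y,g_P)$. This proves the first statement.

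Suppose now that all smooth fibers are biholomorphic. By \cite{FG} we may take the trivialization to be holomorphic. The Ricci-flat forms $\omega_F|_{X_z}$ on $Y$ are cohomologous, so they all equal one form $\omega_Y$. Then $\omega_\infty^m\wedge\omega_F^n=\omega_\infty^m\wedge\omega_Y^n$, so $G$ is pluriharmonic. By Corollary \ref{c:small}, the form $\omega_t^\bullet-\beta_t-\ve^2\omega_F$ and all its derivatives are $O(\ve^N)$ over $B_r$ for every $N$. Evaluating \eqref{e:MA} along a slice $B\times\{y_0\}$, we get
$$\det(\beta_t+\ve^2S)=e^{G+a_t}+O(\ve^N)\quad\text{in } C^k(B_r),\ \text{for all } k,N.$$
Here $S$ is the Schur complement of the fiber block of $\omega_F$, a fixed smooth Hermitian matrix on $B$. For small $\ve$ we already know that $\beta_t$ is uniformly positive and bounded in $C^\alpha$. Differentiating this equation and applying the Schauder estimates to a local potential of $\beta_t$ bounds all derivatives of $\beta_t$, and hence of $\omega_t^\bullet$.
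\end{proof}

\end{document}
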